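\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lap}{\Delta}
\newcommand{\bd}{\partial}
\newcommand{\grad}{\nabla}
\newcommand{\cc}{\mathfrak c}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\m}{m_{\operatorname{ADM}}}
\newcommand{\euc}{g_{\operatorname{euc}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

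\begin{document}
\title{Mass, Mean Width, and a Sharp Hoop Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose the exterior of a closed, connected surface $\Sigma\subset\mathbb R^3$ carries an asymptotically flat metric $g=f^4g_{\text{euc}}$ of non-negative scalar curvature in which $\Sigma$ is minimal. We show that the ADM mass is at least the Euclidean mean width of $\Sigma$, with equality only for Schwarzschild. No convexity, symmetry, or restriction on the genus is assumed. This is a sharp form of the ``only when'' half of Thorne's hoop conjecture for conformally flat data, with circumferences measured in the flat background. It implies the mass to conformal capacity inequality of Mazurowski and Yao, their volumetric Penrose inequality, and a stronger form of their stability theorem. A version for arbitrary boundaries contains Topping's mean width inequality as the case of zero mass. The proof rests on a monotonicity formula along the level sets of approximately $\infty$-harmonic functions.
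\end{abstract}

\maketitle

\section{Introduction}

A black hole at a moment of time symmetry is modeled by an asymptotically flat manifold $(M^3,g)$ with non-negative scalar curvature and minimal boundary. A basic problem is to decide how large the black hole can be when the ADM mass is given. The Penrose inequality answers this for area, and the mass-capacity inequality answers it for capacity. Neither quantity notices a long, thin protrusion. Thorne's hoop conjecture \cite{thorne} predicts that the mass also controls \emph{length}: a horizon should form when, and only when, a mass $m$ is compressed into a region whose circumference in every direction is at most about that of the Schwarzschild horizon of mass $m$.

In this paper we prove a sharp inequality of this kind for conformally flat metrics $g=f^4\euc$ on the exterior of a bounded domain $\Omega\subset\R^3$. The normalization $f\to1$ at infinity fixes the flat background, and we measure the black hole in this background, as in the volumetric Penrose inequality. The \emph{mean width} $w(\Omega)$ is the average, over all unit vectors $e$, of the distance between the two supporting planes of $\Omega$ perpendicular to $e$.

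Denote by $\mathcal M$ the class of asymptotically flat manifolds $(\R^3\setminus\Omega,f^4\euc)$ with non-negative scalar curvature and smooth, connected boundary $\Sigma=\bd\Omega$; see Definition \ref{class}. Mean curvature always means the sum of the principal curvatures for the normal pointing out of $\Omega$, so that large spheres have positive mean curvature.

\begin{theorem}
\label{main}
Let $(M,g)\in\mathcal M$, and suppose that $\Sigma$ is minimal for $g$, or more generally that $H_g\le0$. Then
\[
\m\ge w(\Omega).
\]
The two sides are equal exactly when $\Omega$ is a ball $B(x_0,R)$ and $f=1+R/|x-x_0|$, that is, when $M$ is the exterior of a Schwarzschild horizon.
\end{theorem}

The surface $\Sigma$ may have any genus, and it need not be stable, outermost, or mean convex in $\R^3$. To phrase the result in terms of hoops, let $C(e)$ be the perimeter of the convex hull of the projection of $\Omega$ to $e^\perp$. This is the Euclidean length of the shortest rigid planar hoop, held perpendicular to $e$, that can be slid over $\Omega$ in the direction $e$. In Schwarzschild one has $C(e)=\pi\m$. Since $f^2=4$ on the horizon, this corresponds to Thorne's value $4\pi\m$.

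\begin{corollary}
\label{hoop}
Under the hypotheses of Theorem \ref{main},
\[
\frac1{4\pi}\int_{S^2}C(e)\,de\le\pi\m,
\]
with equality only for Schwarzschild. Moreover, $C(e)\le4\m$ for every direction $e$, and $\diam(\Omega)\le2\m$.
\end{corollary}

Thus the Schwarzschild value is never exceeded on average, and in a single direction it is exceeded by a factor of at most $4/\pi$. The average cannot be omitted: the bound $C(e)\le\pi\m$ fails arbitrarily close to Schwarzschild (Example \ref{oblate}).

The mean width dominates the other usual measures of size. Write $K$ for the convex hull of $\overline\Omega$, and $\cc(\Omega)$ for the conformal capacity, normalized so that a ball of radius $R$ has capacity $R$.

\begin{corollary}
\label{sizes}
Under the hypotheses of Theorem \ref{main},
\[
\m\ge2\cc(\Omega),\qquad \m\ge\sqrt{\frac{\area(\bd K)}{\pi}},\qquad \m\ge2\left(\frac{3}{4\pi}\vol(K)\right)^{1/3},
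\]
where area and volume are Euclidean. Each of these is an equality only for Schwarzschild.
\end{corollary}

When $\Sigma$ is a minimal sphere, the first inequality is the main theorem of Mazurowski and Yao \cite{my}, and the third, with $\Omega$ in place of $K$, is their volumetric Penrose inequality.

Theorem \ref{main} is one case of an inequality that requires no boundary condition. Define
\[
\HH=\frac1{4\pi}\int_\Sigma (H_g)_+\,f^2\,da,
\]
where $da$ is the Euclidean area element and $(H_g)_+=\max\{H_g,0\}$.

\begin{theorem}
\label{general}
Let $(M,g)\in\mathcal M$ and write $w=w(\Omega)$. If $\HH<w$, then
\[
\m\ge w\,\frac{w-\HH}{w+\HH}.
\]
The two sides are equal exactly when $\Omega=B(x_0,R)$ and $f=1+sR/|x-x_0|$ for some $0<s\le1$.
\end{theorem}

For $f\equiv1$ the mass vanishes, so $\HH<w$ is impossible. Hence every smooth, closed, connected, embedded surface in $\R^3$ satisfies
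\begin{equation}
\label{topping}
\int_\Sigma H_+\,da\ge4\pi w(\Omega).
\end{equation}
This is the inequality with which Topping \cite{topping} recently settled his diameter conjecture for embedded surfaces, by a different method.

Our last result concerns near equality. It uses the Fraenkel asymmetry $\alpha(\Omega)$, which is the infimum of $\vol(\Omega\mathbin{\triangle}B')/\vol(\Omega)$ over balls $B'$ of the same volume as $\Omega$.

\begin{theorem}
\label{stability}
There are universal constants $\eta_0,C>0$ with the following properties. Let $(M,g)$ be as in Theorem \ref{main}, let $0<\eta<\eta_0$, and put $\eps=C\sqrt{\eta\log(1/\eta)}$.
\begin{itemize}
\item[(i)] If $\m\le(1+\eta)w(\Omega)$, then for some point $x_0$,
\[
B\Big(x_0,(1-\eps)\frac{\m}{2}\Big)\subset K\subset B\Big(x_0,(1+\eps)\frac{\m}{2}\Big).
\]
\item[(ii)] If $\m\le2(1+\eta)\big(\frac3{4\pi}\vol(\Omega)\big)^{1/3}$, then these inclusions hold and, in addition, $\alpha(\Omega)\le C\sqrt\eta$.
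\end{itemize}
\end{theorem}

The bound on $\alpha(\Omega)$ is the conclusion of \cite[Theorem 3]{my}, now for any genus. The inclusions rule out thin spikes, which the asymmetry cannot detect.

\subsection{Background and Discussion}

The Riemannian Penrose inequality is due to Huisken and Ilmanen \cite{hi} and Bray \cite{bray}, and the mass-capacity inequality is due to Bray \cite{bray}. They are the cases $p=1$ and $p=2$ of a family of sharp bounds for the $p$-capacity of a connected horizon, obtained for $1<p<3$ by Xiao \cite{xiao16}. For conformally flat metrics, Schwartz \cite{schwartz} and Freire and Schwartz \cite{fs} bounded the Euclidean volume of $\Omega$ by the mass when $\Sigma$ is Euclidean mean convex. Mazurowski and Yao \cite{my} treated the conformally invariant exponent $p=3$, and so obtained the sharp volume bound for all spherical horizons. Theorem \ref{main} may be regarded as the endpoint $p=\infty$. Just as $-\log\cc(\Omega)$ is the constant term at infinity of the $3$-harmonic potential, $-w(\Omega)/2$ is the spherical average of the constant term of $\dist(\cdot,\Omega)$.

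Thorne left the meaning of circumference open, and the choice matters. Gibbons \cite{gibbons} proposed using the Birkhoff invariant of the induced metric on the horizon. Mantoulidis and Schoen \cite{ms} showed that this version is false for general time-symmetric data. Conformally flat data have long been the standard testing ground. Numerical studies include \cite{nst} and \cite{cnns}. Analytic criteria for trapping were given by Malec \cite{malec} and by Malec and Xie \cite{mx}, under assumptions on the level sets of the conformal factor; see also Flanagan \cite{flanagan}. Tod \cite{tod} compared the mass of a convex null shell with its circumferences using the convex geometry that we use in Corollary \ref{hoop}.

The conformal capacity of a connected set is comparable to its diameter, so \cite{my} already implies a hoop inequality with some constant. To our knowledge, Theorem \ref{main} is the first with a sharp constant and no assumption on the shape of the horizon. We make no claim about metrics that are not conformally flat, or about lengths measured with $g$. The other half of the conjecture is elementary in our setting if one does not ask for the best constant; see Appendix \ref{app}.

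\begin{rem}
\label{poles}
All of the results remain true if $f$ tends to $+\infty$ at finitely many interior points of $M$. Indeed, one can replace $f$ by $\Theta\circ f$, where $\Theta$ is smooth, concave, non-decreasing, eventually constant, and equal to the identity up to a level exceeding both $1$ and $\max_\Sigma f$. In particular, every closed, connected, embedded minimal surface in Brill--Lindquist data \cite{bl} has mean width at most the total mass.
\end{rem}

\subsection{Structure of Paper and Outline of Proof}

Suppose $H_g\le0$, and put $R=w/2$. An integration by parts, carried out in Section \ref{prelim}, removes $f$ from the problem: for functions $q\ge0$ tending to $1$ at infinity,
\begin{equation}
\label{outline1}
8\pi\m\ge\int_\Sigma Hq\,da-\int_M\frac{|\grad q|^2}{q}\,dx,
\end{equation}
where the right side is Euclidean. If $\Omega$ is convex then $\int_\Sigma H=8\pi R$, and a function of the distance to $\Omega$ gives Theorem \ref{main} at once. For general $\Omega$ the integral $\int_\Sigma H$ can be negative. Inequality \eqref{topping} does not repair this, because \eqref{outline1} contains $H$ rather than $H_+$. We need a function $q$ that discounts the concave parts of $\Sigma$, and we cannot afford to lose anything in paying for its gradient.

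The idea is to use $\rho=|\grad u|$, where $u$ is $\infty$-harmonic, vanishes on $\Sigma$, and grows like the distance function. Let $U(t)$ be the integral of $H\rho$ over $\Sigma_t=\{u=t\}$. We show in Section \ref{smooth} that if $u$ is smooth with no critical points, then
\[
U'(t)\le8\pi-\int_{\Sigma_t}\frac{|\grad\rho|^2}{\rho^2}\,da.
\]
Far away, the level sets should look like the parallel surfaces of the convex hull, so that $U(t)-8\pi t\to8\pi R$. Formally, then,
\[
\int_\Sigma H\rho\,da-\int_M\frac{|\grad\rho|^2}{\rho}\,dx\ge8\pi R.
\]
The gradient term appears here with exactly the coefficient it has in \eqref{outline1}. This already gives $\m\ge R$. Multiplying $\rho$ by the Schwarzschild factor $\big(1+\frac{R}{R+u}\big)^2$ improves the bound to $\m\ge2R$.

Since $\infty$-harmonic functions need not be $C^2$, the actual proof uses smooth solutions of a regularized $p$-Laplace equation, with $p$ large, on large bounded domains. No limit of these solutions is ever taken. Section \ref{critical} proves the monotonicity formula for them, Section \ref{asymptotic} analyzes the outer boundary, and Section \ref{results} proves the results stated above.

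Combining the Bochner formula with Gauss--Bonnet on level sets is the method of Stern \cite{stern} and of \cite{ammo}. The vector field and cutoff argument in Section \ref{critical} are those of \cite{ammo} and \cite{my}, applied to a different equation. A related identity for planar $\infty$-harmonic functions was found by Koch, Zhang, and Zhou \cite{kzz}. Detecting equality through the Minkowski deficit of the convex hull also appears in \cite{lw}.

\section{Preliminaries}
\label{prelim}

Here we collect the convex geometry we need, define the class $\mathcal M$, and prove a local form of \eqref{outline1}. From now on, geometric quantities without a subscript $g$ are Euclidean.

\subsection{Mean Width}

Let $h(e)=\max_{x\in K}x\cdot e$ be the support function of $K$. Throughout the paper,
\[
R=\frac{w(\Omega)}2=\frac1{4\pi}\int_{S^2}h,\qquad \DD=4\pi R^2-\area(\bd K),
\]
and $B$ is the closed unit ball. We use the following classical facts about convex bodies with non-empty interior; see \cite{schneider}.

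Minkowski's inequality says that $\DD\ge0$, with equality only for a ball. Steiner's formula says that
\begin{equation}
\label{steiner}
\area(\bd(K+tB))=4\pi(R+t)^2-\DD,\qquad t\ge0.
\end{equation}
When $\bd K$ is smooth, the derivative $8\pi(R+t)$ of this polynomial is the total mean curvature of $\bd(K+tB)$. Surface area is monotone under inclusion of convex bodies, and it is given by
\begin{equation}
\label{area-h}
\area(\bd K)=\int_{S^2}\Big(h^2-\frac12|\grad h|^2\Big).
\end{equation}
Finally, as subsets of $\R^3$, a segment has mean width equal to half its length, and a planar convex set has mean width equal to a quarter of its perimeter.

\subsection{Conformally Flat, Asymptotically Flat Manifolds}

\begin{defn}
\label{class}
A manifold $(M,g)$ belongs to $\mathcal M$ if
\begin{itemize}
\item[(i)] $M=\R^3\setminus\Omega$, where $\Omega$ is the bounded open region enclosed by a smooth, closed, connected, embedded surface $\Sigma$;
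\item[(ii)] $g=f^4\euc$, where $f$ is smooth and positive on $M$, with $f-1=O(|x|^{-1})$ and $\grad f=O(|x|^{-2})$;
\item[(iii)] $\lap f\le0$, which is to say that $g$ has non-negative scalar curvature.
\end{itemize}
\end{defn}

For such a metric, the mean curvature of $\Sigma$ and the ADM mass are given by
\begin{equation}
\label{conformal}
f^2H_g=H+\frac{4f_\nu}{f},\qquad \m=-\frac1{2\pi}\lim_{r\to\infty}\int_{\{|x|=r\}}f_\nu\,da.
\end{equation}
The limit exists because the flux is bounded by (ii) and monotone by (iii). By the same monotonicity, the spheres may be replaced by any smooth convex surfaces that exhaust $\R^3$.

\begin{lem}
\label{test}
Let $(M,g)\in\mathcal M$, and let $N$ be the compact region between $\Sigma$ and a smooth convex surface $\Gamma$ enclosing it. If $q\ge0$ is Lipschitz on $N$, then
\[
\int_\Sigma Hq\,da-\int_{N\cap\{q>0\}}\frac{|\grad q|^2}{q}\,dx\le4\pi\HH\max_\Sigma q-4\int_\Gamma q\,\frac{f_\nu}{f}\,da.
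\]
\end{lem}

\begin{proof}
This is the usual ground state substitution, as used for instance in \cite{fs}. Almost everywhere on $\{q>0\}$,
\begin{equation}
\label{square}
4\div\Big(q\frac{\grad f}{f}\Big)=\frac{|\grad q|^2}{q}-\frac1q\Big|\grad q-2q\frac{\grad f}{f}\Big|^2+4q\frac{\lap f}{f}\le\frac{|\grad q|^2}{q}.
\end{equation}
The left side vanishes almost everywhere on $\{q=0\}$. Integrate over $N$, and use $-4f_\nu/f=H-f^2H_g$ on $\Sigma$.
\end{proof}

\subsection{The Model Case}
\label{model}

Let $\Omega=B(0,R)$ and $f=1+sR/|x|$ with $0<s\le1$. This is the part of Schwarzschild outside a centered sphere, and the sphere is the horizon when $s=1$. From \eqref{conformal},
\[
w=2R,\qquad\m=sw,\qquad\HH=\frac{1-s}{1+s}\,w.
\]
Hence $s=(w-\HH)/(w+\HH)$, and equality holds in Theorem \ref{general}. As a function of the distance $t$ from $\Sigma$, the conformal factor is
\begin{equation}
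\label{zeta}
\zeta(t)=1+\frac{sR}{R+t}.
\end{equation}

\section{The Smooth Setting}
\label{smooth}

Let $u$ be a smooth function on an open subset of $\R^3$. Where $\grad u\neq0$, put
\[
\rho=|\grad u|,\qquad\nu=\frac{\grad u}{\rho},\qquad Y=(\lap u)\,\nu-\grad\rho.
\]
Let $A$, $H$, and $G$ be the second fundamental form, mean curvature, and Gauss curvature of the level sets. Write $\rho_\nu$ and $\grad^\top\rho$ for the normal and tangential parts of $\grad\rho$. Then
\begin{equation}
\label{split}
\lap u=H\rho+\rho_\nu,\qquad|\grad^2u|^2=\rho^2|A|^2+2|\grad^\top\rho|^2+\rho_\nu^2.
\end{equation}
In particular $Y\cdot\nu=H\rho$.

\begin{lem}
\label{identity}
Where $\grad u\neq0$, we have $\div(\rho\grad u)=H\rho^2+2\rho\rho_\nu$ and
\[
\div Y=H\lap u-\rho|A|^2-\frac{|\grad^\top\rho|^2}{\rho}=2G\rho-\frac{|\grad\rho|^2-\rho_\nu\lap u}{\rho}.
\]
\end{lem}

\begin{proof}
The first formula is immediate from \eqref{split}. For the others, note that $\div((\lap u)\nu)=\grad\lap u\cdot\nu+H\lap u$, while the Bochner formula and \eqref{split} give
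\[
\lap\rho=\grad\lap u\cdot\nu+\frac{|\grad^2u|^2-|\grad\rho|^2}{\rho}=\grad\lap u\cdot\nu+\rho|A|^2+\frac{|\grad^\top\rho|^2}{\rho}.
\]
Subtracting gives the first expression for $\div Y$. The second follows from
\[
H\lap u=H^2\rho+\frac{\rho_\nu(\lap u-\rho_\nu)}{\rho}
\]
and $H^2-|A|^2=2G$.
\end{proof}

For a compact regular level set $\Sigma_t=\{u=t\}$, define
\[
U(t)=\int_{\Sigma_t}H\rho\,da,\qquad V(t)=\int_{\Sigma_t}\rho^2\,da.
\]
These are the fluxes of $Y$ and $\rho\grad u$. The next proposition is the model for what follows, although it is not used in the proofs.

\begin{prop}
Suppose that $u$ is a smooth, proper, $\infty$-harmonic function without critical points, whose level sets are closed and connected. Then
\[
V'(t)=U(t),\qquad U'(t)\le8\pi-\int_{\Sigma_t}\frac{|\grad\rho|^2}{\rho^2}\,da.
\]
\end{prop}

\begin{proof}
The equation $\grad^2u(\grad u,\grad u)=0$ says that $\rho_\nu=0$. Apply Lemma \ref{identity}, the coarea formula, and the Gauss--Bonnet bound $\int_{\Sigma_t}G\le4\pi$.
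\end{proof}

Thus $V$ and $U$ take over the roles that area and total mean curvature play in Steiner's formula.

\section{Monotonicity in the Presence of Critical Points}
\label{critical}

\subsection{The approximating problem}

Fix a large number $T$, and choose a smooth convex body $L$ with
\[
K\subset L\subset K+T^{-1}B.
\]
Let $\Gamma=\bd(L+TB)$, and let $M_T$ be the compact region between $\Sigma$ and $\Gamma$. The principal curvatures of $\Gamma$ lie in $[0,1/T]$. For $p>2$, let $u$ solve
\begin{equation}
\label{pde}
\begin{cases}
\div\big((1+|\grad u|^2)^{\frac{p-2}2}\grad u\big)=0,&\text{in }M_T\\
u=0,&\text{on }\Sigma\\
u=T,&\text{on }\Gamma.
\end{cases}
\end{equation}
In non-divergence form the equation is
\[
\mathcal Lu:=\lap u+(p-2)\frac{\grad^2u(\grad u,\grad u)}{1+|\grad u|^2}=0.
\]
The coefficient matrix is a smooth function of $\grad u$ alone, with eigenvalues in $[1,p-1]$. The Dirichlet problem for such an equation, with smooth data on a smooth bounded domain, has a solution that is smooth up to the boundary \cite[Section 15.5 and Theorem 6.19]{gt}.

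By the maximum principle and the Hopf lemma, $0<u<T$ in the interior of $M_T$, and $0$ and $T$ are regular values. Each directional derivative of $u$ solves a linear elliptic equation with no zeroth order term, so $\rho$ attains its maximum on $\bd M_T$.

Where $\rho>0$, the equation reads
\begin{equation}
\label{c}
\lap u=-c\,\rho_\nu,\qquad c=\frac{(p-2)\rho^2}{1+\rho^2}.
\end{equation}
Define
\[
\EE=\frac{|\grad\rho|^2+c\,\rho_\nu^2}{\rho}\quad\text{on }\{\rho>0\},\qquad\EE=0\quad\text{on }\{\rho=0\}.
\]
By Lemma \ref{identity}, $\div Y=2G\rho-\EE$ on $\{\rho>0\}$.

\begin{lem}
\label{connected}
Every regular level set of $u$ is connected.
\end{lem}

\begin{proof}
This is clear for $t=0$ and $t=T$. Let $t\in(0,T)$ be a regular value. Each component of $\Sigma_t$ bounds a region inside $\Gamma$. Since $\overline\Omega$ is connected, this region either contains $\overline\Omega$ or is disjoint from it. In the second case the maximum principle gives $u\equiv t$ in the region, which is impossible for a regular value. So every component encloses $\overline\Omega$. Two distinct components would therefore be nested, and we would have $u\equiv t$ between them, which is again impossible.
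\end{proof}

\subsection{The monotonicity formula}

\begin{prop}
\label{monotone}
For regular values $0\le t_1<t_2\le T$,
\[
U(t_2)-U(t_1)+\int_{\{t_1<u<t_2\}}\EE\,dx\le8\pi(t_2-t_1).
\]
\end{prop}

\begin{proof}
Choose a smooth non-decreasing function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. The field $\chi(k\rho)Y$, extended by zero, is smooth on $M_T$. For large $k$ it agrees with $Y$ on $\Sigma_{t_1}$ and $\Sigma_{t_2}$. By \eqref{c},
\[
Y\cdot\grad\rho=-c\,\rho_\nu^2-|\grad\rho|^2\le0.
\]
Writing $N=\{t_1<u<t_2\}\cap\{\rho>0\}$, we conclude from the divergence theorem that
\[
U(t_2)-U(t_1)\le\int_N\chi(k\rho)\div Y\,dx.
\]
Now $H\rho=-(1+c)\rho_\nu$, so Lemma \ref{identity} gives
\[
\div Y\le H\lap u=\frac c\rho(1+c)\rho_\nu^2\le(p-2)(p-1)|\grad^2u|^2.
\]
Thus $\div Y$ is bounded above on $N$. As $\chi(k\rho)$ increases to $1$ on $N$, the monotone convergence theorem shows that $\div Y$ is integrable on $N$ and that
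\[
U(t_2)-U(t_1)\le\int_N\div Y\,dx.
\]

Since $u$ is smooth, almost every $t$ is a regular value. For such $t$, Lemma \ref{connected} and the Gauss--Bonnet theorem give
\[
\int_{\Sigma_t}\frac{\div Y}{\rho}\,da=\int_{\Sigma_t}\Big(2G-\frac\EE\rho\Big)\,da\le8\pi-\int_{\Sigma_t}\frac\EE\rho\,da.
\]
Integrating in $t$ and applying the coarea formula finishes the proof.
\end{proof}

\section{Asymptotics at Infinity}
\label{asymptotic}

In this section we show that $\rho$ is very close to $1$ on $\Gamma$. This is how the convex hull enters the argument. The letter $C$ denotes constants that depend only on $\Omega$.

We first record that slightly bent cones are upper barriers when $p$ is large.

\begin{lem}
\label{barrier}
Let $0<r_0<r_1$, let $\ell$ be an affine function of one variable with slope $\lambda$, and let $0<\eps<\lambda$. Put
\[
\psi(r)=\ell(r)+\eps\frac{(r-r_0)(r_1-r)}{r_1-r_0},
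\]
so that $|\psi'-\lambda|\le\eps$ on $[r_0,r_1]$. If $p$ is large enough, depending only on $r_0$, $r_1$, $\lambda$, and $\eps$, the following holds for every $z\in\R^3$. If $O\subset M_T\cap\{r_0<|x-z|<r_1\}$ is open in $\R^3$ and $u\le\psi(|x-z|)$ on $\bd O$, then $u\le\psi(|x-z|)$ on $O$.
\end{lem}

\begin{proof}
The function $\Psi=\psi(|x-z|)$ satisfies
\[
\mathcal L\Psi=-\frac{2\eps}{r_1-r_0}\Big(1+(p-2)\frac{(\psi')^2}{1+(\psi')^2}\Big)+\frac{2\psi'}{r},
\]
which is negative for large $p$. At an interior maximum of $u-\Psi$ we would have $\grad u=\grad\Psi$ and $\grad^2u\le\grad^2\Psi$, and hence $0=\mathcal Lu\le\mathcal L\Psi<0$.
\end{proof}

\begin{prop}
\label{gradient}
If $T$ is large, and $p$ is large depending on $T$ and $\Omega$, then
\[
\rho\le1+T^{-2}\quad\text{on }M_T,\qquad1-CT^{-2}\le\rho\le1\quad\text{on }\Gamma.
\]
\end{prop}

\begin{proof}
We begin with the upper bounds. Let $y\in\Gamma$. The affine function $T+(x-y)\cdot\nu(y)$ is at most $T$ on $\Gamma$ and at most $0$ on $L\supset\Sigma$. By the maximum principle it lies below $u$. The two functions agree at $y$, so $\rho(y)\le1$.

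Next choose $r_0>0$ so that each $y\in\Sigma$ lies on the boundary of a ball $B(z,r_0)\subset\Omega$. The open ball $B(z,r_0+T)$ does not meet $\Gamma$. Apply Lemma \ref{barrier} to its intersection with the interior of $M_T$, taking $r_1=r_0+T$, $\ell(r)=r-r_0$, and $\eps=T^{-2}$. The boundary inequality holds because $u=0$ on $\Sigma$ and $u\le T$ everywhere. We obtain
\[
u(x)\le(1+T^{-2})(|x-z|-r_0)\le(1+T^{-2})|x-y|.
\]
This is also true outside $B(z,r_0+T)$, since $u\le T$. As $y\in\Sigma$ was arbitrary,
\begin{equation}
\label{u-dist}
u\le(1+T^{-2})\dist(\cdot,\Omega)\quad\text{on }M_T.
\end{equation}
Hence $\rho\le1+T^{-2}$ on $\Sigma$, and therefore on all of $M_T$.

For the lower bound, let $y\in\Gamma$ and $z=y-\frac T2\nu(y)$. Then $\dist(z,L)=T/2$, and the open ball $B(z,T/2)$ lies in $M_T$ and touches $\Gamma$ at $y$. There is a point $\bar x\in K$ with $|z-\bar x|\le T/2+1/T$. Write $\bar x=\sum\lambda_ix_i$ as a convex combination of points of $\overline\Omega$, and let $d=\diam(\Omega)$. Then
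\[
\dist(z,\Omega)^2\le\sum\lambda_i|z-x_i|^2=|z-\bar x|^2+\sum\lambda_i|\bar x-x_i|^2\le\Big(\frac T2+\frac1T\Big)^2+d^2.
\]
Thus $\dist(z,\Omega)\le T/2+(1+d^2)/T$. For large $T$, inequality \eqref{u-dist} now gives
\[
u\le a:=\frac T2+\frac{3+d^2}{T}\quad\text{on }\bd B(z,1/T).
\]
Apply Lemma \ref{barrier} to the annulus about $z$ with radii $1/T$ and $T/2$, taking $\ell(1/T)=a$, $\ell(T/2)=T$, and $\eps=T^{-2}$. The slope of $\ell$ satisfies
\[
\lambda\ge\frac{T-a}{T/2}=1-\frac{6+2d^2}{T^2}.
\]
The barrier lies above $u$ and agrees with it at $y$. Therefore $\rho(y)\ge\psi'(T/2)\ge1-(7+2d^2)T^{-2}$.
\end{proof}

The monotonicity formula carries this information back from $\Gamma$ to $\Sigma$.

\begin{prop}
\label{estimates}
If $T$ is large, and $p$ is large depending on $T$ and $\Omega$, then
\begin{gather}
U(0)-\int_{M_T}\EE\,dx\ge8\pi R-\frac CT,\label{est-U}\\
\int_{M_T\cap\{\rho>0\}}\frac{\rho^3}{c}\,dx\le T^{-4},\label{est-c}
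\end{gather}
and every regular value $t$ satisfies
\begin{equation}
\label{est-V}
V(t)\le4\pi\Big(R+t+\frac1T\Big)^2-\DD+\frac{C}{T^2}.
\end{equation}
\end{prop}

\begin{proof}
Since $L\supset K$, we have $\int_\Gamma H\ge8\pi(R+T)$. As $H\ge0$ on $\Gamma$, Proposition \ref{gradient} gives $U(T)\ge8\pi(R+T)-C/T$. Now \eqref{est-U} follows from Proposition \ref{monotone} with $t_1=0$ and $t_2=T$.

Because $\rho\le2$, we have $\rho^3/c=\rho(1+\rho^2)/(p-2)\le10/(p-2)$. This gives \eqref{est-c} for large $p$. Also $U(0)\le2\int_\Sigma|H|$, so \eqref{est-U} shows that $\int\EE\le C$. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{small}
\int_{\{\rho>0\}}\rho|\rho_\nu|\,dx\le\Big(\int_{M_T}\EE\,dx\Big)^{1/2}\Big(\int_{\{\rho>0\}}\frac{\rho^3}{c}\,dx\Big)^{1/2}\le\frac C{T^2}.
\end{equation}

It remains to prove \eqref{est-V}. Put $\tau=T-t$. The field $\rho\grad u$ is $C^1$, and its divergence vanishes on $\{\rho=0\}$. Lemma \ref{identity}, the coarea formula, and \eqref{small} give
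\[
V(T)-V(t)\ge\int_t^TU(\sigma)\,d\sigma-\frac C{T^2}\ge\tau U(T)-4\pi\tau^2-\frac C{T^2}.
\]
In the last step we used the bound $U(\sigma)\ge U(T)-8\pi(T-\sigma)$ from Proposition \ref{monotone}. Thus
\[
V(t)\le\int_\Gamma(\rho^2-\tau H\rho)\,da+4\pi\tau^2+\frac C{T^2}.
\]
On $\Gamma$ we have $\tau H\le2$ and $0\le1-\rho\le CT^{-2}$, so
\[
\rho^2-\tau H\rho=1-\tau H+(1-\rho)(\tau H-1-\rho)\le1-\tau H+(1-\rho)^2\le1-\tau H+\frac{C}{T^4}.
\]
Since $\area(\Gamma)\le CT^2$, it follows that
\[
V(t)\le\area(\Gamma)-\tau\int_\Gamma H\,da+4\pi\tau^2+\frac C{T^2}=\area(\bd(L+tB))+\frac C{T^2}.
\]
The equality is the Taylor expansion at $T$ of the Steiner polynomial of $L$. Finally, $L+tB\subset K+(t+1/T)B$, and \eqref{steiner} gives \eqref{est-V}.
\end{proof}

\section{Proof of Main Theorems}
\label{results}

All of the results in the introduction follow from one inequality.

\begin{theorem}
\label{master}
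Let $(M,g)\in\mathcal M$ and $w=w(\Omega)$. For every $s\ge0$,
\begin{equation}
\label{master-eq}
2\m+(1+s)^2\HH\ge(1+2s-s^2)\,w+\frac{2s^2}{3\pi w}\DD.
\end{equation}
\end{theorem}

\begin{proof}
For each large $T$, fix $p$ so that Propositions \ref{gradient} and \ref{estimates} apply, and let $u$ solve \eqref{pde}. We write $o(1)$ for quantities that tend to $0$ as $T\to\infty$. With $\zeta$ as in \eqref{zeta}, apply Lemma \ref{test} on $M_T$ to the Lipschitz function
\[
q=\zeta(u)^2\rho.
\]
By Proposition \ref{gradient}, $\max_\Sigma q\le(1+s)^2+o(1)$, and $q/f\to1$ uniformly on $\Gamma$. Moreover, $\int_\Gamma|\grad f|$ stays bounded and $\int_\Gamma f_\nu\to-2\pi\m$. The lemma therefore gives
\begin{equation}
\label{upper}
(1+s)^2U(0)-\int_{\{\rho>0\}}\frac{|\grad q|^2}{q}\,dx\le8\pi\m+4\pi(1+s)^2\HH+o(1).
\end{equation}

On $\{\rho>0\}$ we compute
\[
\frac{|\grad q|^2}{q}=\zeta^2\frac{|\grad\rho|^2}{\rho}+4\zeta\zeta'\rho\rho_\nu+4(\zeta')^2\rho^3.
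\]
The middle term is at most $\zeta^2c\,\rho_\nu^2/\rho+4(\zeta')^2\rho^3/c$. Since $0<\zeta\le1+s$ and $\zeta'$ is bounded, \eqref{est-c} and the coarea formula give
\begin{equation}
\label{energy}
\int_{\{\rho>0\}}\frac{|\grad q|^2}{q}\,dx\le(1+s)^2\int_{M_T}\EE\,dx+4\int_0^T\zeta'(t)^2\,V(t)\,dt+o(1).
\end{equation}
By \eqref{est-V},
\begin{align*}
4\int_0^T\zeta'(t)^2\,V(t)\,dt&\le4s^2R^2\int_0^\infty\frac{4\pi(R+t)^2-\DD}{(R+t)^4}\,dt+o(1)\\
&=16\pi s^2R-\frac{4s^2\DD}{3R}+o(1).
\end{align*}
Insert this and \eqref{energy} into \eqref{upper}, use \eqref{est-U}, and let $T\to\infty$. The result is
\[
8\pi(1+s)^2R-16\pi s^2R+\frac{4s^2\DD}{3R}\le8\pi\m+4\pi(1+s)^2\HH.
\]
Dividing by $4\pi$ and substituting $R=w/2$ gives \eqref{master-eq}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
Theorem \ref{main} is the case $\HH=0$ of Theorem \ref{general}. So suppose $\HH<w$, and take $s=(w-\HH)/(w+\HH)\in(0,1]$. Then
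\[
(1+2s-s^2)w-(1+s)^2\HH=2sw,
\]
and \eqref{master-eq} becomes
\begin{equation}
\label{deficit}
\m\ge sw+\frac{s^2}{3\pi w}\DD.
\end{equation}
Since $\DD\ge0$, this proves the inequality.

We saw in Section \ref{model} that the Schwarzschild exteriors give equality. Conversely, suppose that $\m=sw$. Then $\DD=0$, so $K$ is a ball of radius $R$, which we may center at the origin. Every point of $\bd K$ is an extreme point of $K$, and so belongs to $\Sigma$. Since $\Sigma$ is a connected surface, $\Sigma=\bd K$.

Now integrate the identity in \eqref{square} over $M$ with $q=(1+sR/|x|)^2$. Using $\int_\Sigma H=8\pi R$, we find
\begin{align*}
\int_M\Big(\frac1q\Big|\grad q-2q\frac{\grad f}{f}\Big|^2-4q\frac{\lap f}{f}\Big)\,dx&=16\pi s^2R+8\pi\m+(1+s)^2\int_\Sigma\frac{4f_\nu}{f}\,da\\
&\le4\pi\big(2\m+(1+s)^2\HH-(1+2s-s^2)w\big)=0.
\end{align*}
Hence $q/f^2$ is constant. It tends to $1$ at infinity, so $f=1+sR/|x|$.
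\end{proof}

\begin{proof}[Proof of Corollary \ref{hoop}]
By Cauchy's formula, $C(e)$ is the integral of $h$ over the great circle $S^2\cap e^\perp$. Its average over $e$ is therefore $2\pi R=\pi w$, and the first claim is a restatement of Theorem \ref{main}.

Let $K'$ be the reflection of $K$ in $e^\perp$. The projection of $K$ to $e^\perp$ has mean width $C(e)/4$. It is contained in $\frac12(K+K')$, which has mean width $w$. Hence $C(e)\le4w\le4\m$. Similarly, $K$ contains a segment of length $\diam(\Omega)$, so $\diam(\Omega)\le2w\le2\m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sizes}]
By Theorem \ref{main}, it suffices to bound each right-hand side by $w$. The isoperimetric inequality and Minkowski's inequality give
\[
2\Big(\frac3{4\pi}\vol(K)\Big)^{1/3}\le\sqrt{\frac{\area(\bd K)}{\pi}}\le w.
\]
The bound $2\cc(K)\le w$ is also known; see \cite{xiao18}. We recall the reason. Conformal capacity is monotone under inclusion, invariant under rigid motions, and homogeneous of degree one. Colesanti and Cuoghi \cite{cc} proved that $\cc(K_1+K_2)\ge\cc(K_1)+\cc(K_2)$ for convex bodies. So every Minkowski average of rotated copies of $K$ has capacity at least $\cc(K)$. By Hadwiger's theorem \cite[Section 3.3]{schneider}, a sequence of such averages converges to a ball of radius $R$. Thus $\cc(\Omega)\le\cc(K)\le R$.
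\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
In this proof $C$ denotes universal constants, and we assume $\eta_0\le1/4$. Suppose that $\m\le(1+\eta)w$. By \eqref{deficit} with $s=1$, we have $\DD\le3\pi w^2\eta$.

Place the origin at the Steiner point of $K$, which lies in $K$. Then $\phi=h-R$ has no spherical harmonics of degree $0$ or $1$, so $\int|\grad\phi|^2\ge6\int\phi^2$. By \eqref{area-h},
\[
\DD=\int_{S^2}\Big(\frac12|\grad\phi|^2-\phi^2\Big)\ge\frac13\int_{S^2}|\grad\phi|^2.
\]
It follows that
\begin{equation}
\label{H1}
\|\phi\|_{L^2}+\|\grad\phi\|_{L^2}\le CR\sqrt\eta.
\end{equation}

Fix $e\in S^2$, and let $\Phi(\theta)$ be the average of $\phi$ over the circle at distance $\theta$ from $e$. Then
\[
\int_0^\pi\Phi(\sigma)\sin\sigma\,d\sigma=0,\qquad2\pi\int_0^\pi\Phi'(\sigma)^2\sin\sigma\,d\sigma\le\|\grad\phi\|_{L^2}^2.
\]
For $0<\theta\le1/2$, the Cauchy--Schwarz inequality gives
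\begin{align*}
|\Phi(\theta)|&\le\frac12\int_0^\pi|\Phi(\theta)-\Phi(\sigma)|\sin\sigma\,d\sigma\\
&\le C\|\grad\phi\|_{L^2}\int_0^\pi\Big|\int_\theta^\sigma\frac{d\tau}{\sin\tau}\Big|^{1/2}\sin\sigma\,d\sigma\le CR\sqrt{\eta\log(1/\theta)}.
\end{align*}
The function $\phi$ has Lipschitz constant at most $\diam(K)\le4R$, so $|\phi(e)-\Phi(\theta)|\le4R\theta$. Taking $\theta=\sqrt\eta$, we obtain
\[
\max_{S^2}|h-R|\le CR\sqrt{\eta\log(1/\eta)}.
\]
Since $R\le\m/2\le(1+\eta)R$, this proves (i).

For (ii), let $r$ be the radius of a ball with the same volume as $\Omega$. Then
\[
r\le R\le\frac{\m}{2}\le(1+\eta)r,
\]
so the hypothesis of (i) holds. The radial function of $K$ is at most $h$, and $h\le4R$. Hence \eqref{H1} gives
\[
\vol(K\setminus B(0,R))\le\frac13\int_{S^2}(h^3-R^3)_+\le CR^2\int_{S^2}|\phi|\le CR^3\sqrt\eta.
\]
Also $\vol(B(0,R)\setminus B(0,r))\le Cr^3\eta$. Therefore
\[
\vol(\Omega\mathbin{\triangle}B(0,r))=2\vol(\Omega\setminus B(0,r))\le Cr^3\sqrt\eta,
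\]
which gives $\alpha(\Omega)\le C\sqrt\eta$.
\end{proof}

\appendix

\section{Further Remarks on the Hoop Conjecture}
\label{app}

We first show that the sharp bound in Corollary \ref{hoop} cannot hold in each direction separately.

\begin{ex}
\label{oblate}
Let $P=\frac12(3\cos^2\theta-1)$, and consider the harmonic function
\[
f=1+\frac1r-\frac{\eps P}{r^3}
\]
on $\{r\ge1/2\}$. For small $\eps>0$ it is positive, and $f^4\euc$ has mass $2$. On a graph $r=1+\varphi$ over $S^2$, the linearization of $H+4f_\nu/f$ at $(\varphi,\eps)=(0,0)$ is
\[
(-\lap_{S^2}-2)\varphi+3\varphi+5\eps P.
\]
The operator $1-\lap_{S^2}$ is invertible. So the implicit function theorem gives a rotationally symmetric $g$-minimal sphere with $\varphi=-\frac57\eps P+O(\eps^2)$. Its equator has radius $1+\frac5{14}\eps+O(\eps^2)$. Hence $C(e)>2\pi=\pi\m$ when $e$ is the axis of symmetry.
\end{ex}

\begin{rem}
Connectedness is needed in Theorem \ref{main}, as one sees by moving two Brill--Lindquist black holes apart while keeping the total mass fixed. The restriction to dimension three is also essential. For $n\ge4$ there are conformally flat metrics of arbitrarily small mass whose horizon is a thin tube around a fixed circle in $\R^n$ \cite{dl}.
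\end{rem}

Finally, we record the converse direction: a mass that is large compared with its mean width is surrounded by a horizon. Criteria of this type are familiar; compare \cite{malec} and \cite{flanagan}. We do not claim that the constant is optimal.

\begin{prop}
Let $\mu$ be a finite non-negative measure supported in a compact set $X\subset\R^3$, and let $g=f^4\euc$ with
\[
f(x)=1+\int\frac{d\mu(y)}{|x-y|}.
\]
If $\m>16\,w(X)$, then $X$ is enclosed by a closed $g$-minimal surface.
\end{prop}

\begin{proof}
The circumradius of a compact subset of $\R^3$ is at most its mean width \cite{linhart}. So we may assume $X\subset B(0,a)$ with $16a<\m=2\mu(X)$. On the sphere $|x|=r=3a$, formula \eqref{conformal} gives
\[
\frac r2f^3H_g=f+2rf_r=1-\int\frac{r^2-|y|^2}{|x-y|^3}\,d\mu(y)\le1-\frac{r-a}{(r+a)^2}\,\mu(X)=1-\frac{\m}{16a}<0.
\]
Large spheres have $H_g>0$. Minimizing area in the homology class of these spheres, in the region between them, produces the required surface.
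\end{proof}

\end{document}
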